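\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,graphicx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Qt}{\mathcal{Q}[2]}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sp}{\mathrm{Sp}(6,\FF_2)}

\begin{document}

\title[Plane quartics with level two structure]
{Equivariant cohomology of the moduli space of plane quartics with level two structure via cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bergvall's description of the cohomology of the moduli space of plane quartics with level two structure, as a mixed Hodge structure and as a representation of $\Sp$. The proof can be checked by hand from standard character tables, and the largest arrangement it uses consists of twelve planes in $\PP^3$. Along the way we recover the equivariant cohomology of the moduli space of marked cubic surfaces.
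\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the rational cohomology of the moduli space $\Qt$ of smooth plane quartics with level $2$ structure. The group $G=\Sp$ acts by changing the level structure. Our aim is a simpler proof of the main result of \cite{bergvall}: the group $H^i(\Qt)$ is pure of Tate type $(i,i)$, and its decomposition under $G$ is the one in Table~\ref{Qtable}.

The only earlier proof we know of is the original one. It combines a full $S_7$-equivariant point count \cite{bergvallpts} with the equivariant cohomology of the hyperplane arrangements of types $E_6$ and $E_7$ \cite{fj} and of the toric arrangement of type $E_6$, the last found by computer \cite{bergvalltor}. These arrangements are related to $\Qt$ through work of Looijenga \cite{looijenga}. The answer is then singled out from a large set of candidates; in degree $4$ there are still $1039$ of them before the last condition is imposed.

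We use none of these results. A plane quartic with level $2$ structure amounts to a marked cubic surface together with a point off its $27$ lines. A marked cubic surface, in turn, amounts to a marked quartic Del Pezzo surface together with a point off its $16$ lines. One formula covers both steps, with a correction term for Eckardt points, and it gives the character of $H^i(\Qt)$ on $25$ of the $30$ conjugacy classes of $G$. The class of order $7$ is handled by a short count. The last four values are then forced by the nonnegativity of multiplicities and the Lefschetz formula for one element.

Several ingredients have appeared before. Forgetting a point is used by Bergvall and Gounelas \cite{bg}, who attribute the idea to Arnold, to find the Betti numbers of the moduli space of marked cubic surfaces. Early, Geiger, Panizzut, Sturmfels and Yun \cite[Section 4]{egpsy} use it, with a stratification by Eckardt points, to find the Euler characteristic of $\Qt$. Proposition~\ref{forgetprop} is an equivariant and graded refinement of these computations. The link between Eckardt points and the root system $D_4$ goes back to Naruki \cite{naruki}, see also \cite{vangeemen}, and our proof of it uses a restriction map in the manner of \cite{looijenga}. Theorem~\ref{cubicthm} was first proved, with computer assistance, in \cite{bg}, and Lemma~\ref{sevenlem} is one of the counts in \cite{bergvallpts}. We prove all of these statements here. Table~\ref{Qtable} is taken from \cite{bergvall}, but only as a candidate to be verified.

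Section~\ref{backgroundsec} collects the standard facts we need. In Section~\ref{eckardtsec} we study the Eckardt loci and in Section~\ref{forgetsec} we prove the formula mentioned above. It is applied to cubic surfaces in Section~\ref{cubicsec} and to plane quartics in Section~\ref{quarticsec}, which ends with the main result, Theorem~\ref{mainthm}. The tables are in Section~\ref{tablesec}.

\section{Background}
\label{backgroundsec}

Varieties are complex, except when we count points, and cohomology has rational coefficients. We identify representations with their characters.

\subsection{Point configurations and Del Pezzo surfaces}
The following facts are classical, see \cite[Chapters 8 and 9]{dolgachev} and \cite{do}. For $n=5,6,7$, let $\cP_n$ be the space of ordered $n$-tuples of points in $\PP^2$, no three on a line and no six on a conic, modulo projectivities. It is smooth of dimension $2n-8$. Blowing up the points gives a Del Pezzo surface $X$ of degree $9-n$ with a \emph{marking}, that is, a basis $L,E_1,\ldots,E_n$ of $\Pic(X)$ consisting of the class of a line and the exceptional curves. A marked surface has no nontrivial automorphisms, and there is a universal family $\cS_n\to\cP_n$. The Weyl group
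\[
W_5=W(D_5),\qquad W_6=W(E_6),\qquad W_7=W(E_7)
\]
acts on both spaces by changing the marking.

We call the $(-1)$-curves of $X$ \emph{lines}. Let $n=5$ or $6$. The blow-up of $X$ at a point is Del Pezzo exactly when the point lies on no line. Hence $\cP_{n+1}$ is the complement of the lines in $\cS_n$, equivariantly for the stabilizer $W_n\subset W_{n+1}$ of $E_{n+1}$. The lines span $\Pic(X)$, two of them meet in at most one point, and their intersection graph $\Gamma_n$ is connected. The graph $\Gamma_5$ has no triangles. The graph $\Gamma_6$ has $45$ triangles, permuted transitively by $W_6$, and each edge lies in exactly one of them.

Finally, $W_7=G\times\{\pm1\}$, the element $-1$ acts trivially on $\cP_7$, and there is a $G$-equivariant isomorphism $\cP_7\cong\Qt$, see \cite[Chapter IX]{do}. The group $W_6$ maps isomorphically onto the stabilizer in $G$ of one of the $28$ bitangents.

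\subsection{Purity and point counts}
Call a smooth variety $Y$ of dimension $d$ \emph{minimally pure} if each $H^i(Y)$ is pure of type $(i,i)$. Equivalently, each $H^k_c(Y)$ is pure of type $(k-d,k-d)$. If a finite group acts on such a $Y$, we put
\[
e(Y)(g)=\sum_i(-1)^i\,\Tr\bigl(g,H^i(Y)\bigr)\,q^{d-i}.
\]
By Poincar\'e duality, $e(Y)$ is the equivariant Euler characteristic of $H^*_c(Y)$, where a class of weight $2j$ is counted with a factor $q^j$. Complements of nonempty hyperplane arrangements in projective space are minimally pure \cite{dimcalehrer}.

Suppose that $Y$ and $g$ are defined over $\QQ$, and let $F$ be the $q$-power Frobenius of a reduction of $Y$. If the number of fixed points of $Fg$ is given by one polynomial in $q$, for all powers $q$ of almost all primes, then that polynomial is $e(Y)(g)$. See \cite{kisinlehrer} and \cite[Section 2]{bb}.

\subsection{Groups}
We use the character tables of $W(E_6)$ and $G$ \cite{atlas}, and the lists of conjugacy classes of $W(F_4)$ and $W(E_6)$ in \cite{carter}. Classes of $W(E_6)$ carry Carter's names and are determined by their characteristic polynomials. Signed permutations are described by their cycle types, with bars on the negative cycles.

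The irreducible character of $W(E_6)$ of degree $d$ which first occurs in the $k$th symmetric power of the reflection representation is written $\chi_{d,k}$. A prime denotes multiplication by the sign character. The irreducible characters of $G$ are written $\phi_{dx}$, as explained in Section~\ref{tablesec}.

\section{Cubic surfaces with an Eckardt point}
\label{eckardtsec}

For a triangle $T$ of $\Gamma_6$, let $\cE_T\subset\cP_6$ be the locus where the three lines of $T$ have a common point. The orthogonal complement $\Lambda$ of these lines in $\Pic(X)$ is a root lattice of type $D_4$. The stabilizer of $T$ in $W_6$ is $\mathrm{Aut}(\Lambda)=W(F_4)$, and it permutes the three lines through $W(F_4)/W(D_4)=S_3$. Let $V\subset\mathrm{Hom}(\Lambda,\CC)$ be the complement of the twelve root hyperplanes.

\begin{lem}
\label{eckardtlem}
There is a $W(F_4)$-equivariant isomorphism $\cE_T\cong\PP(V)$. In particular, $\cE_T$ is minimally pure of dimension $3$.
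\end{lem}

\begin{proof}
We may assume that $T$ consists of the lines $P_1P_2$, $P_3P_4$ and $P_5P_6$. If they are concurrent, we can choose affine coordinates $x,y$ in which they are $y=-1$, $y=0$ and $y=1$. The only remaining freedom is $x\mapsto\lambda x+\mu y+\nu$. Write the $x$-coordinates of the six points as
\[
t_1,\quad t_2,\quad -t_3/2,\quad -t_4/2,\quad t_5,\quad t_6 .
\]
The lattice $\Lambda$ consists of the classes $mL-\sum m_iE_i$ with $m=m_1+m_2=m_3+m_4=m_5+m_6$. Let $\omega\in\mathrm{Hom}(\Lambda,\CC)$ send such a class to $\sum m_it_i$. The map $(t_i)\mapsto\omega$ is surjective, and its kernel consists of the shifts produced by $\mu$ and $\nu$.

Three points $P_i,P_j,P_k$, one from each line, are collinear exactly when $t_i+t_j+t_k=0$. If the points are distinct and no three are collinear, then all six lie on a conic exactly when the midpoints of the three pairs are collinear, that is, when $\sum t_i=0$. General position therefore means that $\omega$ is nonzero on
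\[
E_1-E_2,\quad E_3-E_4,\quad E_5-E_6,\quad L-E_i-E_j-E_k,\quad 2L-\textstyle\sum E_i .
\]
Up to sign these are the twelve roots of $\Lambda$, so $[\omega]$ defines an isomorphism $\cE_T\to\PP(V)$. Up to a scalar, $\omega$ is the restriction map from $\Lambda$ to the group $\Pic^0\cong\CC$ of the union of the three lines. This description does not involve the marking, which proves equivariance.
\end{proof}

We now compute $e(\cE_T)(u)$ for $u\in W(F_4)$, by counting the fixed points of $Fu$ in $V$ and dividing by $q-1$. The elements $u$ and $-u$ give the same result.

Suppose first that $u$ fixes a line of $T$. Then $u$ is a signed permutation of coordinates $x_1,\ldots,x_4$ in which $V$ is given by $x_i^2\neq x_j^2$. It interchanges the other two lines exactly when it has an odd number of negative cycles. For each cycle of length $k$ and sign $\pm$ we must choose a solution of $x^{q^k}=\pm x$ such that $x^2$ has degree $k$ over $\FF_q$. The number of nonzero choices is as follows.
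\[
\begin{array}{c|cccccc}
\text{cycle}&1,\ \bar1&2&\bar2&3,\ \bar3&4&\bar4\\ \hline
\text{choices}&q-1&(q-1)^2&q^2-1&q^3-q&(q^2-1)^2&q^4-1
\end{array}
\]
Each choice rules out $2k$ values for later cycles of the same length and sign. In addition, at most one cycle of length $1$ may take the value $0$. The identity, for example, has $(q-1)(q-3)(q-5)\bigl((q-7)+4\bigr)$ fixed points.

The seven classes which permute the lines cyclically are represented by $\pm\tau$, $\pm\tau s$, $\pm\gamma^4$ and $\gamma$. Here $\tau$ is the triality automorphism of the Dynkin diagram, $s$ is the reflection in a root fixed by $\tau$, and $\gamma$ is a Coxeter element of $W(F_4)$. If a fixed point of $Fu$ lies on a root hyperplane, it lies on the whole $u$-orbit of that hyperplane. A $u$-stable intersection of hyperplanes of dimension $k$ contains $q^k$ fixed points.
\begin{itemize}
\item[(\emph{i})] The element $\tau$ fixes three hyperplanes, which form an arrangement of type $A_2$. Its other three orbits cut out three lines not contained in those hyperplanes. This leaves $q^2(q-1)(q-2)-3(q-1)$ points.
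\item[(\emph{ii})] The element $\tau s$ preserves one of these three hyperplanes and one of these three lines, and interchanges the other two of each. This leaves $q^3(q-1)-(q-1)$ points.
\item[(\emph{iii})] The element $\gamma^4$ has characteristic polynomial $(x^2+x+1)^2$. Its four orbits cut out four pairwise transversal planes. This leaves $q^4-1-4(q^2-1)$ points.
\item[(\emph{iv})] The characteristic polynomial of $\gamma$ is irreducible over $\QQ$, so every orbit cuts out the origin. This leaves $q^4-1$ points.
\end{itemize}

The results are in Table~\ref{Etable}. The table also gives the class of $u$ in $W(E_6)$, found by multiplying the characteristic polynomials of $u$ on $\Lambda$ and on the two-dimensional representation of $S_3$.

\section{Forgetting a point}
\label{forgetsec}

Let $n=5$ or $6$ and let $C^0$ and $C^1$ be the spaces of rational cochains of the graph $\Gamma_n$. Intersection with the lines embeds $\Pic(X)_\QQ$ in $C^0$. Define representations of $W_n$ by
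\[
\alpha_n=C^0/\Pic(X)_\QQ,\qquad \beta_n=H^1(\Gamma_n)=C^1-C^0+1 .
\]
Put $\eta_5=0$ and
\[
\eta_6(w)=\sum_{T:\ wT=T}\mathrm{sgn}(w|_T)\,e(\cE_T)(w),
\]
where $\mathrm{sgn}(w|_T)$ is the sign of the permutation of the three lines of $T$.

\begin{prop}
\label{forgetprop}
The spaces $\cP_5$, $\cP_6$ and $\cP_7$ are minimally pure. For $n=5,6$ we have
\begin{equation}
\label{forgeteq}
e(\cP_{n+1})=e(\cP_n)\cdot(q^2-\alpha_nq+\beta_n)-\eta_n
\end{equation}
as class functions on $W_n$.
\end{prop}

\begin{proof}
The space $\cP_5$ is the complement of six lines in $\PP^2$, so it is minimally pure. Assume that $\cP_n$ is minimally pure and let $d$ be its dimension. For a set $I$ of lines, let $D_I\subset\cS_n$ be the intersection of the corresponding divisors, with $D_\emptyset=\cS_n$. There is a Mayer--Vietoris spectral sequence of mixed Hodge structures
\[
E_1^{p,k}=\bigoplus_{|I|=p}H^k_c(D_I)\ \Longrightarrow\ H_c^{p+k}(\cP_{n+1}).
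\]
It is $W_n$-equivariant when the summand indexed by $I$ is twisted by the sign of the action on $I$.

For $p=0,1,2$, a nonempty $D_I$ is smooth and projective over $\cP_n$, with fibre a Del Pezzo surface, a line or a point respectively. For $p=3$, a nonempty $D_I$ occurs only when $n=6$ and $I$ is a triangle, and then $D_I\cong\cE_I$. There are no terms with $p>3$.

Consider the part $p\le2$ of the $k$th row. Because of the marking, the cohomology of each fibre is spanned by restrictions of algebraic classes on $D_I$. By the Leray--Hirsch theorem, the graded pieces of the Leray filtration on this part of the row are the complexes
\begin{align*}
H_c^{k-4}(\cP_n)(-2)&\otimes[\,\QQ\,],\\
H_c^{k-2}(\cP_n)(-1)&\otimes[\,\Pic(X)_\QQ\to C^0\,],\\
H_c^{k}(\cP_n)&\otimes[\,\QQ\to C^0\to C^1\,],
\end{align*}
each starting at $p=0$. The lines span $\Pic(X)$ and $\Gamma_n$ is connected, so each complex in brackets has cohomology only at its right end. That cohomology is $\QQ$, $\alpha_n$ and $\beta_n$ respectively.

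For $p\le2$ it follows that $E_2^{p,k}$ is a subquotient of a sum of copies of $H_c^{k-4+2p}(\cP_n)(p-2)$. It is therefore pure of type $(j,j)$ with $j=p+k-(d+2)$. The same holds for $p=3$, by Lemma~\ref{eckardtlem}. Hence $\cP_{n+1}$ is minimally pure. Taking the Euler characteristic of the $E_1$-page, graded by weight, gives \eqref{forgeteq}.
\end{proof}

\section{Cubic surfaces}
\label{cubicsec}

Write $W_5=N\rtimes S_5$, where $N\cong(\ZZ/2)^4$ is the group of even sign changes. A quartic Del Pezzo surface is an intersection of two diagonal quadrics in $\PP^4$, and changing signs of coordinates realizes $N$ by automorphisms of the surface. Thus $N$ acts trivially on $\cP_5$. The conic through the five points identifies $\cP_5$ with $\mathcal{M}_{0,5}$. Counting quintuples on $\PP^1$ and dividing by $q^3-q$ gives
\[
\begin{array}{c|ccccc}
\text{cycle type}&11111&2111,\ 32&221&311,\ 41&5\\ \hline
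e(\cP_5)&(q-2)(q-3)&q^2-q&(q+1)(q-2)&q^2+q&q^2+1
\end{array}
\]
In particular, $H^1(\cP_5)$ and $H^2(\cP_5)$ are irreducible, of dimensions $5$ and $6$.

The group $N$ permutes the $16$ lines simply transitively. The line given by the conic is fixed by $S_5$. Its neighbours are its images under $\rho_1,\ldots,\rho_5\in N$, where $\rho_i$ changes every sign except the $i$th. So $\Gamma_5$ is the Cayley graph of $N$ with these generators.

The characters of $N$ are the products $\varepsilon_J$ of the signs in even subsets $J\subset\{1,\ldots,5\}$, and $\varepsilon_J(\rho_i)=-1$ exactly when $i\in J$. Hence $C^0$ has a basis indexed by the sets $J$, and $C^1$ has a basis indexed by the pairs $(J,i)$ with $i\in J$. The subspace $\Pic(X)_\QQ$ corresponds to $|J|=0,4$. We obtain
\begin{equation}
\label{abeq}
\alpha_5(w)=\sum_{|J|=2}\varepsilon_J(w),\qquad
\beta_5(w)=\sum_{|J|=2,4}(f_J-1)\,\varepsilon_J(w).
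\end{equation}
Here $J$ runs over unions of cycles of $w$, the number $\varepsilon_J(w)$ is the product of the signs of these cycles, and $f_J$ counts those of length $1$.

Although \eqref{forgeteq} only describes the restriction to $W_5$, this turns out to be enough.

\begin{thm}[Bergvall and Gounelas \cite{bg}]
\label{cubicthm}
As a class function on $W(E_6)$,
\begin{align*}
e(\cP_6)={}&q^4-\chi_{15,4}\,q^3+\chi_{81,6}\,q^2-(\chi_{15,5}+\chi_{80,7}+\chi_{90,8})\,q\\
&+\chi_{10,9}+\chi_{30,3}+\chi'_{30,3}+\chi_{80,7}.
\end{align*}
\end{thm}

\begin{proof}
Write $H^i=H^i(\cP_6)$. The set $J=\emptyset$ does not occur in \eqref{abeq}, so $\alpha_5$ and $\beta_5$ have no $N$-invariants. By \eqref{forgeteq},
\[
(H^i)^N\cong H^i(\cP_5)
\]
as representations of $S_5$. The dimension of the $N$-invariants of a character $\chi$ of $W(E_6)$ is $\frac1{16}\bigl(\chi(1)+10\chi(2A_1)+5\chi(4A_1)\bigr)$, so it can be read from the character table.

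By \eqref{forgeteq}, $e(\cP_6)$ equals $(q-2)(q-3)(q-5)^2$ at the identity and $(q^2-q)(q^2-4q+5)$ at a reflection. Thus $H^1$ and $H^2$ have dimensions $15$ and $81$, and a reflection has positive trace on both. Their $N$-invariants are irreducible under $S_5$, so in each case they lie in a single irreducible constituent. The only irreducible characters of degree at most $15$ with five-dimensional invariants are $\chi_{15,4}$ and $\chi'_{15,4}$. The only ones with six-dimensional invariants are $\chi_{81,6}$ and $\chi'_{81,6}$. The sign of the trace gives $H^1=\chi_{15,4}$ and $H^2=\chi_{81,6}$.

The groups $H^3$ and $H^4$ have no $N$-invariants. Exactly eight irreducible characters have this property: the six displayed below, together with $\chi'_{15,5}$ and $\chi'_{30,3}$. The upper part of the display comes from \eqref{abeq} and \eqref{forgeteq}.
\[
\begin{array}{c|rrrrr|rr}
&\emptyset&2A_1&A_2&A_2{+}2A_1&A_3{+}A_1&A_1&A_3\\
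&11111&221&311&3\bar1\bar1&2\bar2\bar1&2111&41\\ \hline
\alpha_5&10&2&1&1&0&4&0\\
\beta_5&25&-3&1&1&1&5&-1\\
H^3&185&-7&-1&-1&1&5&1\\
H^4&150&6&0&0&-2&0&0\\ \hline
\chi_{10,9}&10&2&-2&2&-2&0&0\\
\chi_{15,5}&15&-1&3&-1&-1&5&1\\
\chi_{20,10}&20&-4&2&2&0&0&0\\
\chi_{30,3}&30&2&3&-1&0&10&0\\
\chi_{80,7}&80&0&-4&0&0&0&0\\
\chi_{90,8}&90&-6&0&0&2&0&0
\end{array}
\]
Priming changes the signs in the last two columns. The asserted decompositions have the correct values on these seven classes, so it remains to show that no others do.

Consider a combination of the eight characters which vanishes on the seven classes, and let $m_d$ be the sum of the coefficients of the characters of degree $d$. By the last two columns, each primed character has the same coefficient as its unprimed partner. The fourth and fifth columns give $m_{30}=2m_{10}+2m_{20}-m_{15}$ and $2m_{90}=2m_{10}+m_{15}$. The second then gives $m_{15}=0$, the third gives $m_{80}=m_{10}+2m_{20}$, and the first gives $m_{20}=-m_{10}$. The combination is therefore a multiple of
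\[
\chi_{10,9}+\chi_{90,8}-\chi_{20,10}-\chi_{80,7}.
\]
Each asserted decomposition omits $\chi_{20,10}$ and one of $\chi_{10,9}$, $\chi_{90,8}$. Adding a nonzero multiple would thus create a negative multiplicity.
\end{proof}

The values of $e(\cP_6)$ are listed in Table~\ref{Ctable}. They agree with those in \cite[Table 1]{das}.

\section{Plane quartics}
\label{quarticsec}

Let $R^i$ be the representation of $G$ defined by row $i$ of Table~\ref{Qtable}. Adding up rows of the character table gives the values of
\[
R=\sum_{i=0}^6(-1)^iR^i\,q^{6-i},
\]
which are recorded in Table~\ref{Rtable}. We know from Proposition~\ref{forgetprop} that $\Qt\cong\cP_7$ is minimally pure, and we must show that $e(\Qt)=R$.

The permutation character of $G$ on the bitangents is $\phi_{1a}+\phi_{27a}$. It vanishes on exactly five of the $30$ classes. These have orders $7,15,12,8,4$, and we choose representatives $g_7,g_{15},g_{12},g_8,g_4$. Each of the other $25$ classes meets $W(E_6)$, so they correspond bijectively to the $25$ classes of $W(E_6)$.

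\subsection{Elements fixing a bitangent}

\begin{lem}
\label{bitlem}
We have $e(\Qt)(w)=R(w)$ for all $w\in W(E_6)$.
\end{lem}

\begin{proof}
We evaluate \eqref{forgeteq} for $n=6$. The permutation character on the $27$ lines is $\ell=1+\chi_{6,1}+\chi_{20,2}$, so $\alpha_6=\chi_{20,2}$.

Let $z_w$ be the order of the centralizer of $w$ in $W(E_6)$, and $z_u$ that of $u$ in $W(F_4)$. Each class $u$ of Table~\ref{Etable} contained in the class of $w$ accounts for $z_w/z_u$ triangles fixed by $w$. There are at most two such classes, and summing over them gives $\eta_6(w)$.

Suppose that $w$ acts trivially on $n_1$ triangles and as a transposition on $n_2$ triangles. Every edge lies in a unique triangle, so the trace of $w$ on $C^1$ is $3n_1-n_2$ and
\[
\beta_6(w)=3n_1-n_2-\ell(w)+1 .
\]
The resulting values are in Table~\ref{Ctable}. Substituting each row in \eqref{forgeteq} gives the corresponding row of Table~\ref{Rtable}.
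\end{proof}

For example, let $w$ be of class $2A_1$, so that $z_w=192$, $\ell(w)=7$ and $\alpha_6(w)=4$. It fixes $192/64=3$ triangles of type $22$ and $192/96=2$ triangles of type $111\bar1$. Thus $\beta_6(w)=1$ and
\begin{align*}
\eta_6(w)&=3(q^2-1)(q-3)-2(q+1)(q-3)^2=(q+1)(q^2-9),\\
e(\Qt)(w)&=(q+1)^2(q-2)(q-3)(q^2-4q+1)-(q+1)(q^2-9)\\
&=q^6-7q^5+10q^4+15q^3-26q^2-8q+15 .
\end{align*}

\subsection{Elements of order seven and eight}

\begin{lem}
\label{sevenlem}
We have $e(\Qt)(g_7)=q^6+q^3=R(g_7)$.
\end{lem}

\begin{proof}
We may take $g_7$ to permute the seven points cyclically. Let $q$ be odd. The group $\mathrm{PGL}_3$ acts freely on septuples in general position. By Lang's theorem, we must count the points of $\PP^2(\FF_{q^7})$ whose seven conjugates are in general position, and divide by $|\mathrm{PGL}_3(\FF_q)|$.

There are $(q^7-q)(q^7+q+1)$ points with seven distinct conjugates. Suppose that three conjugates lie on a line. Their indices in $\ZZ/7$ form either an arithmetic progression or a difference set. In the first case the line shares two points with one of its conjugates, so it is defined over $\FF_q$. In the second case it is again defined over $\FF_q$, since otherwise its seven conjugates would form a Fano configuration, which exists only in characteristic $2$.

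Suppose next that no three conjugates are collinear but six lie on a conic. This conic is smooth and shares five points with its Frobenius image, so it is defined over $\FF_q$.

We therefore discard $q^7-q$ points for each of the $q^2+q+1$ lines and $q^5-q^2$ smooth conics over $\FF_q$. By B\'ezout's theorem no point is discarded twice. The count is
\[
\frac{(q^7-q)(q^7-q^5)}{q^3(q^2-1)(q^3-1)}=q^6+q^3. \qedhere
\]
\end{proof}

\begin{lem}
\label{eightlem}
The polynomial $e(\Qt)(g_8)$ vanishes at $q=1$.
\end{lem}

\begin{proof}
The value at $q=1$ is the Lefschetz number of $g_8$, which equals the Euler characteristic of its fixed locus. We show that this locus is empty. The automorphism group of a smooth quartic acts faithfully on the bitangents. A fixed point would therefore give a quartic with an automorphism $h$ of order $8$ fixing no bitangent.

Choose coordinates with $h=\mathrm{diag}(\lambda,\mu,1)$ and $h^4=\mathrm{diag}(-1,-1,1)$. The quartic is smooth and invariant under $h^4$, so its equation can be written
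\[
z^4+f_2(x,y)z^2+f_4(x,y)=0 .
\]
As $h$ fixes $z^4$, it fixes $f_2$ and $f_4$, and hence $f_2^2-4f_4$. Since $\lambda^4=-1$, the monomial $x^4$ does not occur in $f_2^2-4f_4$. The equation thus restricts to a square on the line $y=0$. This line is a bitangent fixed by $h$, a contradiction.
\end{proof}

\subsection{The remaining values}

\begin{thm}[Bergvall \cite{bergvall}]
\label{mainthm}
The group $H^i(\Qt)$ is pure of Tate type $(i,i)$. It vanishes for $i>6$, and for $0\le i\le6$ its decomposition as a representation of $\Sp$ is given by Table~\ref{Qtable}.
\end{thm}

\begin{proof}
Purity is part of Proposition~\ref{forgetprop}, and it implies the vanishing since $\dim\Qt=6$. By Lemmas~\ref{bitlem} and~\ref{sevenlem}, the virtual character $\delta=H^i(\Qt)-R^i$ is supported on the classes of $g_{15},g_{12},g_8,g_4$. Their centralizers have orders $15,24,16,128$. Put
\[
a=\frac{\delta(g_{15})}{15},\qquad b=\frac{\delta(g_{12})}{24},\qquad
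c=\frac{\delta(g_8)}{16},\qquad d=\frac{\delta(g_4)}{128}.
\]
For every irreducible character $\phi$, the number
\[
\langle\delta,\phi\rangle=a\,\phi(g_{15})+b\,\phi(g_{12})+c\,\phi(g_8)+d\,\phi(g_4)
\]
is an integer. It is at least $-\langle R^i,\phi\rangle$, because $H^i(\Qt)$ is a representation. We need the following ten instances. The last three columns give $\langle R^i,\phi\rangle$, and entries that are not used are left blank.
\[
\begin{array}{l|c|ccc}
\phi&\langle\delta,\phi\rangle&i\le4&i=5&i=6\\ \hline
\phi_{7a}&-a+c-d&0&0&0\\
\phi_{21a}&a+c+d&&0&\\
\phi_{21b}&a-c+d&&0&\\
\phi_{27a}&-a-b-c-d&0&1&1\\
\phi_{56a}&a-b&0&0&0\\
\phi_{70a}&-b+2d&&0&0\\
\phi_{84a}&-a+4d&0&&\\
\phi_{105b}&-c-3d&&2&1\\
\phi_{105c}&2b-c+d&0&1&\\
\phi_{120a}&b&&&0
\end{array}
\]
The middle column shows that $b$, $a$, $2d$ and $c-d$ are integers. In every degree, $\phi_{7a}$ and $\phi_{56a}$ give
\begin{equation}
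\label{chaineq}
c-d\ge a\ge b .
\end{equation}

We claim that $b\ge0$. For $i=6$ this is the inequality for $\phi_{120a}$. For $i\le4$, the character $\phi_{105c}$ gives $2b\ge c-d\ge b$. For $i=5$ it gives $2b+1\ge c-d\ge a\ge b$, so $b<0$ would force $a=b=c-d=-1$. Then $\phi_{21a}$ gives $c\ge0$, so $d\ge1$ and $c+3d\ge3$. This contradicts the inequality for $\phi_{105b}$ and proves the claim.

By \eqref{chaineq} we get $a\ge0$. Then $d\ge0$, by $\phi_{84a}$ if $i\le4$ and by $\phi_{70a}$ if $i=5,6$. Finally $c\ge a+d\ge0$.

If $i\le4$, then $\phi_{27a}$ gives $a+b+c+d\le0$, so $\delta=0$.

If $i=5$ or $6$, it gives $a+b+c+d\le1$. Since $c\ge a\ge b\ge0$ and $a$ is an integer, we find $a=b=0$ and
\[
(c,d)\in\bigl\{(0,0),\ (1,0),\ (\tfrac12,\tfrac12)\bigr\}.
\]
For $i=5$, the character $\phi_{21b}$ excludes $(1,0)$. For $i=6$, the character $\phi_{105b}$ excludes $(\frac12,\frac12)$. Writing $c_i$ for the value of $c$ in degree $i$, we thus have $c_5\in\{0,\frac12\}$ and $c_6\in\{0,1\}$. Now
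\[
e(\Qt)(g_8)=(q^6-q^5-q^3+1)-16c_5\,q+16c_6,
\]
and Lemma~\ref{eightlem} gives $c_5=c_6$. Both are therefore zero, and $\delta=0$ in degrees $5$ and $6$ as well.
\end{proof}

In particular, the Poincar\'e polynomial of $\Qt$ is
\[
1+35t+490t^2+3485t^3+13174t^4+24920t^5+18375t^6 .
\]

\section{Tables}
\label{tablesec}

In the symbol $\phi_{dx}$, the number $d$ is the degree and the letter $x$ is as in \cite{atlas} and \cite{bergvall}. Characters of equal degree can be told apart by their values on a transvection, which is the class $A_1$:
\[
\begin{array}{c|c|c|c|c|c}
21a,b&35a,b&105a,b,c&189a,b,c&210a,b&280a,b\\ \hline
9,-11&-5,15&-35,25,5&21,-51,-39&50,10&-40,40
\end{array}
\]
A class of $G$ is determined by its centralizer order together with the value of $\phi_{7a}$. Table~\ref{Rtable} lists both, so that its rows can be matched with the columns of the character table. For $w\in W(E_6)$ these numbers are $(1+\ell(w))z_w$ and $\det(w)(1+\chi_{6,1}(w))$.

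\begin{table}[htbp]
\[
\begin{array}{l|r|l|l}
u&z_u&\text{class in }W(E_6)&e(\cE_T)(u)\\ \hline
1111,\ \bar1\bar1\bar1\bar1&1152&\emptyset,\ 4A_1&(q-3)^2(q-5)\\
211,\ 2\bar1\bar1&96&A_1,\ 3A_1&(q-1)^3\\
22&64&2A_1&(q^2-1)(q-3)\\
31,\ \bar3\bar1&36&A_2,\ D_4&q^2(q+1)\\
4&16&A_3&(q-1)(q+1)^2\\
\bar2\bar2&96&D_4(a_1)&(q+1)(q^2-5)\\ \hline
111\bar1,\ 1\bar1\bar1\bar1&96&2A_1,\ 4A_1&(q+1)(q-3)^2\\
21\bar1&16&3A_1&(q-1)^2(q+1)\\
\bar211,\ \bar2\bar1\bar1&32&A_3,\ A_3+2A_1&(q-1)^2(q+1)\\
2\bar2&16&A_3+A_1&(q-1)^2(q+1)\\
3\bar1,\ \bar31&12&A_2+2A_1,\ D_4&q^2(q+1)\\
\bar4&8&D_5&(q+1)(q^2+1)\\ \hline
\tau,\ -\tau&36&2A_2,\ A_5+A_1&q^3-2q^2-3\\
\tau s,\ -\tau s&12&2A_2+A_1,\ A_5&q^3-1\\
\gamma^4,\ -\gamma^4&72&3A_2,\ E_6(a_2)&(q+1)(q^2-3)\\
\gamma&12&E_6&(q+1)(q^2+1)
\end{array}
\]
\caption{The $25$ classes of $W(F_4)$ and the Eckardt locus. In the three blocks, $u$ acts on $T$ as the identity, a transposition and a $3$-cycle respectively.}
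\label{Etable}
\end{table}

\begin{table}[htbp]
\[
\resizebox{\textwidth}{!}{$
\begin{array}{l|rrrr|l|l}
w&z_w&\ell&\alpha_6&\beta_6&e(\cP_6)&\eta_6\\ \hline
\emptyset&51840&27&20&109&(q-2)(q-3)(q-5)^2&45(q-3)^2(q-5)\\
A_1&1440&15&10&31&q(q-1)(q^2-4q+5)&15(q-1)^3\\
2A_1&192&7&4&1&(q+1)^2(q-2)(q-3)&(q+1)(q^2-9)\\
3A_1&96&3&2&-5&q(q-1)(q^2-3)&-(q-1)^2(5q+7)\\
4A_1&1152&3&4&-11&(q-2)(q-3)(q^2-2q-7)&-(q-3)^2(11q+17)\\
A_2&216&9&5&10&q^4+q&6q^2(q+1)\\
A_2+A_1&36&3&1&-2&q^4-2q^3+q&0\\
A_2+2A_1&24&1&1&-2&q^4+q&-2q^2(q+1)\\
2A_2&108&0&-1&1&q^4-3q^3-2q+12&3(q^3-2q^2-3)\\
2A_2+A_1&36&0&1&1&q^4+q^3-2q&3(q^3-1)\\
3A_2&648&0&2&1&q^4+3q^3-5q-3&9(q+1)(q^2-3)\\
A_3&32&5&2&1&q(q-1)(q+1)^2&(q^2-1)(q+3)\\
A_3+A_1&16&1&0&-1&(q+1)(q-2)(q^2+1)&-(q-1)^2(q+1)\\
A_3+2A_1&96&1&2&-3&q(q-1)^3&-3(q-1)^2(q+1)\\
A_4&10&2&0&-1&q^4+q^2&0\\
A_4+A_1&10&0&0&1&q^4-q^2&0\\
A_5&12&0&-1&1&q^4-q^3&q^3-1\\
A_5+A_1&36&0&1&1&q^4-q^3-4q&q^3-2q^2-3\\
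D_4&36&3&1&-2&q^4+2q^3-q&-2q^2(q+1)\\
D_4(a_1)&96&3&0&1&(q+1)^3(q-2)&(q+1)(q^2-5)\\
D_5&8&1&0&-1&q(q+1)(q^2+1)&-(q+1)(q^2+1)\\
D_5(a_1)&12&1&-1&0&q^4-q&0\\
E_6&12&0&0&1&q^4+q^3+q+1&(q+1)(q^2+1)\\
E_6(a_1)&9&0&-1&1&q^4+q&0\\
E_6(a_2)&72&0&-2&1&q^4-q^3-q-3&(q+1)(q^2-3)
\end{array}$}
\]
\caption{The terms of \eqref{forgeteq} for $n=6$.}
\label{Ctable}
\end{table}

\begin{table}[htbp]
\[
\begin{array}{l|rr|rrrrrrr}
g&|C_G(g)|&\phi_{7a}&q^6&q^5&q^4&q^3&q^2&q&1\\ \hline
\emptyset&1451520&7&1&-35&490&-3485&13174&-24920&18375\\
A_1&23040&-5&1&-15&90&-265&374&-200&15\\
2A_1&1536&3&1&-7&10&15&-26&-8&15\\
3A_1&384&-1&1&-3&-6&19&6&-24&7\\
4A_1&4608&-1&1&-11&26&75&-282&-88&615\\
A_2&2160&4&1&-5&10&-5&-11&10&0\\
A_2+A_1&144&-2&1&-3&0&5&-1&-2&0\\
A_2+2A_1&48&0&1&-1&-2&3&1&-2&0\\
2A_2&108&1&1&-2&-2&-8&16&10&21\\
2A_2+A_1&36&1&1&0&0&-4&2&-2&3\\
3A_2&648&-2&1&1&-5&-11&-2&28&24\\
A_3&192&-3&1&-1&-2&1&-2&0&3\\
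A_3+A_1&32&1&1&-1&-2&1&-2&0&3\\
A_3+2A_1&192&1&1&-5&6&5&-10&0&3\\
A_4&30&2&1&0&0&0&-1&0&0\\
A_4+A_1&10&0&1&0&0&0&-1&0&0\\
A_5&12&-1&1&0&0&-2&0&0&1\\
A_5+A_1&36&-1&1&-2&2&-6&6&-4&3\\
D_4&144&2&1&1&-4&-3&3&2&0\\
D_4(a_1)&384&3&1&1&-2&-5&-6&0&3\\
D_5&16&-1&1&1&0&1&0&0&1\\
D_5(a_1)&24&-2&1&1&0&-1&-1&0&0\\
E_6&12&0&1&1&1&1&0&0&0\\
E_6(a_1)&9&1&1&1&1&1&1&1&0\\
E_6(a_2)&72&2&1&1&-1&-3&-6&-4&0\\ \hline
g_7&7&0&1&0&0&1&0&0&0\\
g_{15}&15&-1&1&0&0&0&-1&0&0\\
g_{12}&24&0&1&-1&-2&1&1&0&0\\
g_8&16&1&1&-1&0&-1&0&0&1\\
g_4&128&-1&1&-3&-2&7&-6&16&11
\end{array}
\]
\caption{The coefficients of $R(g)$. By Theorem~\ref{mainthm}, they are also those of $e(\Qt)(g)$.}
\label{Rtable}
\end{table}

\begin{table}[htbp]
\[
\resizebox{0.9\textwidth}{!}{$
\begin{array}{r|rrrrrrrrrr}
i&\phi_{1a}&\phi_{7a}&\phi_{15a}&\phi_{21a}&\phi_{21b}&\phi_{27a}&\phi_{35a}&\phi_{35b}&\phi_{56a}&\phi_{70a}\\ \hline
0&1&0&0&0&0&0&0&0&0&0\\
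1&0&0&0&0&0&0&0&1&0&0\\
2&0&0&0&0&0&0&0&0&0&0\\
3&0&0&0&1&0&0&0&0&0&0\\
4&0&0&0&0&0&0&0&0&0&1\\
5&0&0&0&0&0&1&1&1&0&0\\
6&1&0&2&0&1&1&1&3&0&0\\ \hline
&\phi_{84a}&\phi_{105a}&\phi_{105b}&\phi_{105c}&\phi_{120a}&\phi_{168a}&\phi_{189a}&\phi_{189b}&\phi_{189c}&\phi_{210a}\\ \hline
0&0&0&0&0&0&0&0&0&0&0\\
1&0&0&0&0&0&0&0&0&0&0\\
2&0&0&0&0&0&0&0&0&0&1\\
3&0&0&1&0&0&0&1&0&0&2\\
4&0&0&2&0&2&1&2&1&0&3\\
5&1&2&2&1&2&4&3&3&3&4\\
6&5&1&1&4&0&3&2&2&5&3\\ \hline
&\phi_{210b}&\phi_{216a}&\phi_{280a}&\phi_{280b}&\phi_{315a}&\phi_{336a}&\phi_{378a}&\phi_{405a}&\phi_{420a}&\phi_{512a}\\ \hline
0&0&0&0&0&0&0&0&0&0&0\\
1&0&0&0&0&0&0&0&0&0&0\\
2&0&0&0&1&0&0&0&0&0&0\\
3&1&0&0&0&0&0&1&2&2&1\\
4&4&0&3&1&3&2&3&6&5&4\\
5&4&4&4&6&5&6&6&6&8&9\\
6&1&6&3&6&1&6&4&2&6&6
\end{array}$}
\]
\caption{Multiplicities of the irreducible representations of $\Sp$ in $R^i\cong H^i(\Qt)$, first found in \cite{bergvall}.}
\label{Qtable}
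\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{bb} J.~Bergstr\"om and O.~Bergvall, \emph{The equivariant Euler characteristic of $\mathcal{A}_3[2]$}, arXiv:1804.09628.

\bibitem{bergvall} O.~Bergvall, \emph{Equivariant cohomology of moduli spaces of genus three curves with level two structure}, Geom. Dedicata \textbf{202} (2019); arXiv:1704.04172.

\bibitem{bergvallpts} O.~Bergvall, \emph{Equivariant cohomology of the moduli space of genus three curves with symplectic level two structure via point counts}, Eur. J. Math. \textbf{6} (2020); arXiv:1611.01075.

\bibitem{bergvalltor} O.~Bergvall, \emph{Cohomology of complements of toric arrangements associated with root systems}, Res. Math. Sci. \textbf{9} (2022).

\bibitem{bg} O.~Bergvall and F.~Gounelas, \emph{Cohomology of moduli spaces of Del Pezzo surfaces}, Math. Nachr. \textbf{296} (2023); arXiv:1904.10249.

\bibitem{carter} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

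\bibitem{atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{das} R.~Das, \emph{Arithmetic statistics on cubic surfaces}, arXiv:2002.11183.

\bibitem{dimcalehrer} A.~Dimca and G.~I.~Lehrer, \emph{Purity and equivariant weight polynomials}, in: Algebraic groups and Lie groups, Cambridge University Press, 1997.

\bibitem{dolgachev} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{do} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem{egpsy} N.~Early, A.~Geiger, M.~Panizzut, B.~Sturmfels and C.~H.~Yun, \emph{Positive del Pezzo geometry}, arXiv:2306.13604.

\bibitem{fj} P.~Fleischmann and I.~Janiszczak, \emph{Combinatorics and Poincar\'e polynomials of hyperplane complements for exceptional Weyl groups}, J. Combin. Theory Ser. A \textbf{63} (1993).

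\bibitem{vangeemen} B.~van Geemen, \emph{A linear system on Naruki's moduli space of marked cubic surfaces}, arXiv:math/0101161.

\bibitem{kisinlehrer} M.~Kisin and G.~I.~Lehrer, \emph{Equivariant Poincar\'e polynomials and counting points over finite fields}, J. Algebra \textbf{247} (2002), 435--451.

\bibitem{looijenga} E.~Looijenga, \emph{Cohomology of $\mathcal{M}_3$ and $\mathcal{M}_3^1$}, Contemp. Math. \textbf{150} (1993), 205--228.

\bibitem{naruki} I.~Naruki, \emph{Cross ratio variety as a moduli space of cubic surfaces}, Proc. London Math. Soc. (3) \textbf{45} (1982), 1--30.

\end{thebibliography}
\end{document}
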